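# The realization functor for mixed ℓ-adic complexes over number fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a variety over a finitely generated field, Sophie Morel has constructed the six operations on the derived category of mixed ℓ-adic perverse sheaves with a weight filtration, together with a conservative realization functor to Huber's category of mixed horizontal complexes. We compute all the morphisms in Morel's category, and the effect of the realization functor on them. Over a number field, they are the Galois cohomology of the part of weight $\le 0$ of the geometric $R\mathrm{Hom}$. It follows that, in characteristic $0$, the kernel of the realization functor is nonzero but has square zero, and that Morel's abelian categories have finite cohomological dimension. The arithmetic input is that every class in $H^2$ of an ℓ-adic Galois representation dies after tensoring with a suitable representation that is pure of weight $0$.

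## 1. Introduction

Let $X$ be a scheme over a finitely generated field $k$, and let $\ell$ be a prime invertible in $k$. Huber [Hu] defined a category $D_m(X)$ of mixed horizontal ℓ-adic complexes on $X$. Its perverse objects need not have a weight filtration. Those that do form an abelian category $\mathrm{Perv}_{mf}(X)$, and we put $D_{mf}(X)=D^b\mathrm{Perv}_{mf}(X)$. The main theorem of Morel's paper [Mo] says that these categories carry the six operations, and that the realization functors
$$R_X:D_{mf}(X)\longrightarrow D_m(X)$$
commute with the operations and are conservative.

If $k$ is finite, $R_X$ is an equivalence by [BBD] and [Be2]. The same follows in positive characteristic by a passage to the limit. In characteristic $0$, the morphisms of $D_m(X)$ are still étale cohomology groups. Those of $D_{mf}(X)$ are only given as Yoneda extension groups, and conservativity says little about them.

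Our goal is to replace conservativity by an exact description. For $k$ a number field, we obtain a spectral sequence
$$H^i_h\big(k,\,W_0\,\mathrm{Ext}^q_{X_{\bar k}}(K,L)\big)\ \Longrightarrow\ \mathrm{Hom}_{D_{mf}(X)}(K,L[i+q]),$$
where $H_h$ is Galois cohomology with finite ramification. The functor $R_X$ maps it to the Hochschild–Serre spectral sequence. We then draw consequences over every finitely generated field of characteristic $0$. All the results are unconditional.

The models for this formula come from Hodge theory, in the work of Beilinson [Be1] and M. Saito [Sa]. As there, the six operations reduce the problem to a point. In the ℓ-adic case, Morel proved that there are no extensions, in any degree, of a perverse sheaf by one of strictly higher weights [Mo, Proposition 9.2]. In the related setting of weighted completions, Hain and Matsumoto [HM] compared extension groups with Galois cohomology, and obtained an isomorphism in degree $1$ and an injection in degree $2$. Later work on perverse motives [IM] and on $\infty$-categorical enhancements [Tu] develops the formalism, but does not compute the extension groups over the base field.

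The difficulty is surjectivity in degree $2$. Given a class in $H^2$ of a Galois representation $V$, we must kill it by enlarging $V$ *without changing its weights*. The weak Leopoldt conjecture for $V$ would do this. We avoid that conjecture by proving that locally trivial classes are sums of corestrictions of cup products with classes of $\mathbb Z_\ell$-extensions. If this failed, the image of global cohomology in local cohomology, over a certain ℓ-adic Lie tower, would be stable up to torsion under a large algebra of functions on the set of ℓ-adic places. Mahler's theorem produces many idempotents in this algebra. The resulting decomposition contradicts a lower bound for the ℓ-adic rank of units. The use of transcendence for such bounds goes back to Waldschmidt [Wa].

Section 2 collects the results that we use about sheaves and Galois cohomology, and section 3 states the main theorems. Section 4 proves the bound on units, section 5 applies it in Lie towers, and section 6 deduces the result on $H^2$. Sections 7 and 8 prove the theorems about $R_X$.

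We use the following conventions.

- Schemes over a field are separated and of finite type. From now on, $k$ is finitely generated of characteristic $0$.
- Sheaves have coefficients in a fixed algebraic extension $E$ of $\mathbb Q_\ell$. The prime $\ell=2$ is allowed. Sheaf operations are derived.
- Representations are continuous, finite-dimensional and defined over a finite extension of $\mathbb Q_\ell$. Their cohomology is continuous cohomology.
- We fix embeddings of $\overline{\mathbb Q}$ in $\mathbb C$ and in $\overline{\mathbb Q}_\ell$.

## 2. Horizontal sheaves and Galois cohomology

### 2.1. Morel's categories

**Theorem 2.1.1** ([Mo, Theorems 3.2.4 and 3.2.12]). *The categories $D_{mf}(X)$ carry operations $f^*,f_*,f_!,f^!,\otimes,\underline{\mathrm{Hom}}$ with the usual adjunctions. The functors $R_X$ are triangulated, symmetric monoidal and conservative. They extend the inclusions of the $\mathrm{Perv}_{mf}(X)$, and commute with the operations compatibly with the adjunctions.*

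Let $p:X\to\operatorname{Spec}k$ be the structural map. For $K,L\in D_{mf}(X)$, put
$$C(K,L)=p_*\underline{\mathrm{Hom}}(K,L)\in D_{mf}(\operatorname{Spec}k).$$
Its cohomology objects are the Galois representations $\mathrm{Ext}^q_{X_{\bar k}}(K,L)$. By adjunction,
$$\mathrm{Hom}(K,L[n])=\mathrm{Hom}(\mathbf 1,C(K,L)[n]).\tag{1}$$
The same holds in $D_m$, compatibly with $R$.

The weights of an object of $D_{mf}(X)$ are by definition those of its realization. We need two facts about them.

- **(W1)** The steps $W_a$ of the weight filtration are exact functors on $\mathrm{Perv}_{mf}(X)$. If $K,L\in\mathrm{Perv}_{mf}(X)$ have weights $\le a$ and $>a$ respectively, then $\mathrm{Ext}^n_{\mathrm{Perv}_{mf}(X)}(K,L)=0$ for all $n$ [Mo, Proposition 9.2].
- **(W2)** If the complexes $K$ and $L$ have weights $\le a$ and $\ge b$ respectively, then $H^qC(K,L)$ has weights $\ge q+b-a$ ([Hu, §3], [Mo, §2.6]).

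Applying $W_0$ termwise gives a functorial exact triangle $w_{\le0}C\to C\to w_{>0}C\xrightarrow{+1}$ in $D_{mf}(\operatorname{Spec}k)$.

### 2.2. Galois cohomology

Suppose that $k$ is a number field. Let $S$ be a finite set of finite places containing those above $\ell$. Let $k_S$ be the maximal extension of $k$ unramified outside $S$ and infinity, and put $\Gamma=\mathrm{Gal}(k_S/k)$. For a finite extension $F$ of $k$ in $k_S$, write $H^i_S(F,M)=H^i(\mathrm{Gal}(k_S/F),M)$.

For a representation $M$, these spaces are finite-dimensional, vanish for $i\geq3$, and agree with the étale cohomology of $\operatorname{Spec}\mathcal O_{F,S}$ [Mi, II.2.9]. We use Poitou–Tate duality for $\mathbb Q_\ell$-representations in the following two forms (see [Ne, Chapter 5]).

- **(PT1)** The images of $H^1_S(F,M)$ and $H^1_S(F,M^*(1))$ in the sums of the local $H^1$ at the places above $S$ are exact annihilators of each other.
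- **(PT2)** There is a $\delta$-functor $H^i_c(M)$ with $H^0_c=0$, and a natural exact sequence
$$H^0_S(k,M)\to\bigoplus_{v\in S}H^0(k_v,M)\xrightarrow{\ \partial\ }H^1_c(M)\to H^1_S(k,M).$$
The space $H^1_c(M)$ is naturally dual to $H^2_S(k,M^*(1))$. Up to sign, $\partial$ is the transpose of localization.

The category $\mathcal W=\mathrm{Perv}_{mf}(\operatorname{Spec}k)$ consists of the almost everywhere unramified $E$-representations that have a weight filtration. For $C\in D^b(\mathcal W)$, put $H^n_h(k,C)=\mathrm{Hom}_{D_m(\operatorname{Spec}k)}(E,RC[n])$. For a single representation $V$, the definition of horizontal complexes gives
$$H^n_h(k,V)=\varinjlim_S H^n_S(k,V).$$

### 2.3. Reduction to the field of rational numbers

Let $t$ be the transcendence degree of $k$. Choose a smooth integral $\mathbb Q$-scheme $B_0$ with function field $k$, and a $B_0$-scheme with generic fiber $X$. For a nonempty affine open $B\subset B_0$, let $X_B$ be its restriction to $B$, seen as a scheme over $\mathbb Q$.

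**Lemma 2.3.1.** *The functors $K\mapsto K|_X[-t]$ induce equivalences*
$$\varinjlim_B D_{mf}(X_B)\simeq D_{mf}(X),\qquad \varinjlim_B D_m(X_B)\simeq D_m(X).$$
*They are compatible with $R$, preserve the perverse t-structures, and lower all weights by $t$.*

*Proof.* Spread out further to $\mathcal X\to\mathcal B$ of finite type over $\mathbb Z[1/\ell]$, with $\mathcal B$ integral. Consider the colimit of the categories $D^b_c(\mathcal X_{\mathcal B'})$ over the nonempty open subschemes $\mathcal B'\subset\mathcal B$. It is both the horizontal category of $X$ and the colimit of the horizontal categories of the $X_B$. The same holds for the filtered categories that define $R$ [Mo, §A.4].

In both descriptions, punctual purity is tested at the closed points of the $\mathcal X_{\mathcal B'}$. The two perverse t-structures differ by a shift by $t$. The two dualizing complexes differ by $(t)[2t]$, which does not change weights. This proves the statements about $D_m$.

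A weight filtration is finite, so it comes from some $X_B$. This gives the equivalence for $\mathrm{Perv}_{mf}$. Finally, $D^b$ commutes with filtered colimits of abelian categories along exact functors. ∎

## 3. Main theorems

### 3.1. Informal statement

Passing from Huber's category to Morel's removes the part of positive weight from the geometric $R\mathrm{Hom}$, and has no other effect on morphisms. We state this over a number field. By Lemma 2.3.1, it computes the morphisms over every $k$.

### 3.2. Formal statement

**Theorem 3.2.1.** *Let $k$ be a number field, $X$ a $k$-scheme, and $K,L\in D_{mf}(X)$. Put $C=C(K,L)$. For all $n$ there is a natural isomorphism*
$$\mathrm{Hom}_{D_{mf}(X)}(K,L[n])\simeq H^n_h(k,w_{\le0}C),$$
*under which $R_X$ is the map induced by $w_{\le0}C\to C$. In particular, there is a spectral sequence*
$$E_2^{iq}=H^i_h\big(k,W_0\,\mathrm{Ext}^q_{X_{\bar k}}(K,L)\big)\Longrightarrow\mathrm{Hom}_{D_{mf}(X)}(K,L[i+q])$$
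*concentrated in the columns $i=0,1,2$, and a long exact sequence*
$$\cdots\to H^{n-1}_h(k,w_{>0}C)\to\mathrm{Hom}(K,L[n])\xrightarrow{R_X}\mathrm{Hom}(R_XK,R_XL[n])\to H^n_h(k,w_{>0}C)\to\cdots$$

**Corollary 3.2.2.** *In this situation, $R_X$ is bijective on $\mathrm{Hom}(K,L[n])$ as soon as $\mathrm{Ext}^q_{X_{\bar k}}(K,L)$ has weights $\le0$ for all $q<n$. In particular:*

*(i) If $r$ is large enough, $R_X$ is bijective on $\mathrm{Hom}(K,L(r)[n])$ for every $n$.*

*(ii) If $X$ is proper, $R_X$ is bijective on $\mathrm{Hom}(\mathbf 1,\mathbf 1(r)[n])$ for all $n\le 2r+1$.*

For $X$ nonempty, let $g(X)$ be the largest $q$ such that $\mathrm{Ext}^q_{X_{\bar k}}(K,L)\ne0$ for some $K,L\in\mathrm{Perv}_{mf}(X)$.

**Theorem 3.2.3.** *Let $k$ be finitely generated of transcendence degree $t$ over $\mathbb Q$, and let $X$ be a nonempty $k$-scheme.*

*(i) If $f$ and $f'$ are composable morphisms of $D_{mf}(X)$ with $R_Xf=0$ and $R_Xf'=0$, then $f'\circ f=0$.*

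*(ii) The functor $R_X$ is neither faithful nor full.*

*(iii) If $K\in D_{mf}(X)$ has weights $\le a$ and $L\in D_{mf}(X)$ has weights $\ge b$, then $\mathrm{Hom}(K,L[n])=0$ for $n>a-b+2$.*

*(iv) The cohomological dimension of $\mathrm{Perv}_{mf}(X)$ is $g(X)+t+2$. It is at most $2\dim X+t+2$, with equality if $X$ is proper.*

Conservativity is the case of (i) where $f=f'$ is an identity morphism, and (ii) shows that (i) is optimal. The failure of fullness is the known phenomenon of mixed representations without a weight filtration [Hu, §3].

The next theorem is the ℓ-adic counterpart of Beilinson's description of the derived category of mixed Hodge structures by Hodge complexes [Be1]. Let $DF(k)$ be the filtered category of horizontal complexes on $\operatorname{Spec}k$ [Mo, §A.4]. Let $DW(k)$ be the full subcategory of those $C$ such that $H^j(\mathrm{Gr}^{-a}C)$ is pure of weight $a$ for all $a$ and $j$.

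**Theorem 3.2.4.** *If $k$ is a number field, filtering a complex by $F^i=W_{-i}$ gives an equivalence $D_{mf}(\operatorname{Spec}k)\simeq DW(k)$.*

These results rest on the following theorem. We call a representation *potentially unipotent* if an open subgroup acts on it unipotently. Its Frobenius eigenvalues are then roots of unity, so it is pure of weight $0$.

**Theorem 3.2.5.** *Let $k,S,\Gamma$ be as in section 2.2, and let $V$ be any $\mathbb Q_\ell$-representation of $\Gamma$.*

*(i) Every class of $H^2_S(k,V)$ that is locally trivial at all $v\in S$ is a sum of classes $\mathrm{cor}_{F/k}(\alpha\cup\beta)$, with $F\subset k_S$ finite over $k$, $\alpha\in H^1_S(F,\mathbb Q_\ell)$ and $\beta\in H^1_S(F,V)$.*

*(ii) There is an injection $\mathbb Q_\ell\to U$ of representations of $\Gamma$, with $U$ potentially unipotent, such that $H^2_S(k,V)\to H^2_S(k,V\otimes U)$ is zero.*

**Remark 3.2.6.** In Theorem 3.2.3(iii), one cannot replace $a-b+2$ by $a-b$, because $\mathrm{Ext}^1_{\mathcal W}(\mathbf 1,\mathbf 1)\ne0$. We do not know whether one can replace it by $a-b+1$, the bound over finite fields [BBD, 5.1.15]. The proof shows that this improvement, for all $k$ and $X$, is equivalent to the vanishing of $H^2_h(\mathbb Q,V)$ for all $V$ pure of weight $0$. For permutation representations, that vanishing is Leopoldt's conjecture at $\ell$ for all number fields.

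## 4. Logarithms of units

### 4.1. A consequence of the Waldschmidt–Masser theorem

Let $\mathcal L\subset\overline{\mathbb Q}_\ell$ be the $\mathbb Q$-span of the ℓ-adic logarithms of algebraic units. We use the following theorem of Waldschmidt [Wa] and Masser [Ma]. The ℓ-adic version is proved in this form in [Da].

**Theorem 4.1.1.** *Suppose that an $m\times n$ matrix with entries in $\mathcal L$ has rank $<mn/(m+n)$. After multiplication on both sides by invertible rational matrices, it has a zero block of size $m'\times n'$ with $m'/m+n'/n>1$.*

**Lemma 4.1.2.** *Let $Y\times A\to\mathcal L$ be a bilinear pairing of finite-dimensional $\mathbb Q$-vector spaces. For a subspace $Y'\subset Y$, let $\nu(Y')$ be the codimension of $Y'^\perp$ in $A$. If $\nu(Y')\ge3\dim Y'$ for all $Y'$, then the matrix of the pairing has rank at least $\frac34\dim Y$ over $\overline{\mathbb Q}_\ell$.*

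*Proof.* We use induction on $\dim Y$. Choose $Y_1\neq0$ minimizing $\mu=\nu(Y_1)/\dim Y_1$. Put $m=\dim Y_1$ and $n=\nu(Y_1)\ge3m$.

A zero block of size $m'\times n'$ for the pairing on $Y_1\times A/Y_1^\perp$ gives a subspace $Y'\subset Y_1$ of dimension $m'$ with $n-n'\ge\nu(Y')\ge m'n/m$. Thus $m'/m+n'/n\le1$. By Theorem 4.1.1, this pairing has rank at least $mn/(m+n)\ge\frac34m$.

The pairing on $Y/Y_1\times Y_1^\perp$ satisfies the hypothesis, because $\nu(Y')-\nu(Y_1)\ge\mu(\dim Y'-m)$ for $Y'\supset Y_1$. The original matrix is block triangular, with these two pairings as diagonal blocks. The lemma follows. ∎

### 4.2. Units at a small set of places

Let $F_0$ be the splitting field of $x^{\ell^{10}}-\ell$ over $\mathbb Q$. It is totally imaginary, and unramified outside $\ell$ and infinity. The polynomial is irreducible and has one or two real roots. So every root is fixed by a conjugate of complex conjugation, and each such conjugate fixes at most two roots. Hence complex conjugation has at least $\ell^{10}/2\ge512$ conjugates in $\mathrm{Gal}(F_0/\mathbb Q)$.

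The *degree* of a set $P$ of ℓ-adic places of a number field $F$ is $\sum_{w\in P}[F_w:\mathbb Q_\ell]$.

**Proposition 4.2.1.** *Let $F\supset F_0$ be a number field of degree $N$. Let $P$ be a set of ℓ-adic places of $F$ with $\deg P\le N/12$. The image of the Kummer map*
$$\mathcal O_F^\times\otimes\mathbb Q_\ell\to\bigoplus_{w\in P}H^1(F_w,\mathbb Q_\ell(1))$$
*has dimension at least $\frac34(\deg P-N/128)$.*

*Proof.* Let $\Sigma$ be the set of embeddings $F\to\overline{\mathbb Q}$, and let $\Sigma_1$ be the subset of those that induce a place of $P$. Then $|\Sigma_1|=\deg P$. The dimension in question is the rank of the matrix $(\log_\ell\sigma(u))$, where $\sigma\in\Sigma_1$ and $u\in\mathcal O_F^\times$.

Let $\Delta$ be the Galois group of the normal closure of $F$ over $\mathbb Q$, and let $\iota\in\Delta$ be complex conjugation. Give the permutation representation $\mathbb Q^\Sigma$ its standard scalar product. Let $Z_0$ be the sum of the irreducible subrepresentations $Z\subset\mathbb Q^\Sigma$ with $|\mathrm{tr}(\iota|Z)|>\frac12\dim Z$. It is a sum of isotypic components and contains the constant vectors.

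We claim that $\dim Z_0\le N/128$. Let $\Theta$ be the average of the conjugates of $\iota$, a symmetric operator on $\mathbb R^\Sigma$. Then $\mathrm{tr}\,\Theta^2$ is the average number of fixed points of $\iota'\iota''$ on $\Sigma$, over all pairs of conjugates $\iota',\iota''$. If there is a fixed point, then $\iota'$ and $\iota''$ agree on $F_0$. Hence $\mathrm{tr}\,\Theta^2\le N/512$. For an irreducible $Z\subset Z_0$, the Cauchy–Schwarz inequality gives
$$\mathrm{tr}(\Theta^2|Z)\ge\frac{\mathrm{tr}(\iota|Z)^2}{\dim Z}>\frac{\dim Z}4.$$
The claim follows.

Put $Y=\mathbb Q^{\Sigma_1}\cap Z_0^\perp$, so that $\dim Y\ge\deg P-N/128$. Pair $Y$ with $A=\mathcal O_F^\times\otimes\mathbb Q$ by $(y,u)\mapsto\sum_\sigma y_\sigma\log_\ell\sigma(u)$. It suffices to check the hypothesis of Lemma 4.1.2. Let $Y'\subset Y$, and let $Z\subset Z_0^\perp$ be the subrepresentation generated by $Y'$.

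The orthogonal projector onto $Z$ commutes with $\Delta$, which is transitive on $\Sigma$. So its diagonal entries all equal $\dim Z/N$. This projector is positive semidefinite, and it is the identity on $Y'\subset\mathbb Q^{\Sigma_1}$. Taking the trace of its $\Sigma_1\times\Sigma_1$ block gives
$$\dim Y'\le|\Sigma_1|\dim Z/N\le\dim Z/12.$$

Suppose now that $u\in A$ pairs to zero with $Y'$. A unit whose ℓ-adic logarithm vanishes is a root of unity. So $\prod_\sigma\sigma(u)^{y_\sigma}$ is trivial in $\overline{\mathbb Q}^\times\otimes\mathbb Q$ for $y\in Y'$. Applying $\Delta$, we get the same for all $y\in Z$. Therefore the real vector $(\log|\sigma(u)|)_\sigma$ is orthogonal to $Z$.

By Dirichlet's theorem, the map $u\mapsto(\log|\sigma(u)|)_\sigma$ identifies $A\otimes\mathbb R$ with the space of $\iota$-invariant vectors of sum zero. This space contains $Z^{\iota}$. As $Z\subset Z_0^\perp$, we obtain
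$$\nu(Y')\ge\dim Z^\iota\ge\dim Z/4\ge3\dim Y'.\qquad∎$$

## 5. Local invariants in ℓ-adic Lie towers

### 5.1. Ranks of Iwasawa modules

Let $G$ be an infinite closed subgroup of $1+\ell^2M_s(\mathbb Z_\ell)$, for some $s$. Let $G_n$ be the kernel of reduction modulo $\ell^n$. Put
$$g_n=[G:G_n],\qquad\Lambda=\mathbb Z_\ell[[G]],\qquad\Lambda_n=\mathbb Q_\ell[G/G_n].$$
The ring $\Lambda$ is a Noetherian local domain of finite global dimension. Finitely generated modules have a rank, defined with the skew field of fractions, and they are torsion if and only if this rank is zero. Harris's theorem [Ha], in the form of [BLLS, Theorem 2.1], gives
$$\dim(\Lambda_n\otimes_\Lambda\mathcal N)=g_n\operatorname{rk}\mathcal N+o(g_n)\tag{2}$$
for every finitely generated module $\mathcal N$.

**Lemma 5.1.1.** *(i) Let $T$ be a finite free $\mathbb Z_\ell$-module with a continuous action of $G$. If $\mathcal N$ is a finitely generated torsion $\Lambda$-module, so is $T\otimes\mathcal N$ with the diagonal action.*

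*(ii) Let $Q,Q'$ be perfect complexes of $\Lambda$-modules, and let $Q_n,Q'_n$ be their derived base changes to $\Lambda_n$. Let $u:H^1(Q)\to H^1(Q')$ be a $\Lambda$-linear map that is compatible with linear maps $u_n:H^1(Q_n)\to H^1(Q'_n)$. Then*
$$\operatorname{rk}\operatorname{Im}u=\lim_n\ \dim(\operatorname{Im}u_n)/g_n.$$

*Proof.* The module $T\otimes\Lambda$ is free of rank $\operatorname{rk}_{\mathbb Z_\ell}T$. Tensoring a finite free resolution of $\mathcal N$ with $T$ proves (i).

Applying (2) to the terms of an exact sequence $0\to\mathcal N'\to\Lambda^r\to\mathcal N\to0$ gives $\dim\mathrm{Tor}_1^\Lambda(\Lambda_n,\mathcal N)=o(g_n)$. By dimension shifting, the same holds for every $\mathrm{Tor}_j$ with $j\ge1$. The Tor spectral sequence then shows that the kernel and cokernel of $\Lambda_n\otimes H^1(Q)\to H^1(Q_n)$ have dimension $o(g_n)$, and likewise for $Q'$. So we may replace $u_n$ by $\Lambda_n\otimes u$. Now (ii) follows from (2), applied to $H^1(Q')$ and to $\operatorname{Coker}u$. ∎

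### 5.2. Local invariants that preserve global classes

We use the notation of section 2.2. Write $\mathrm{loc}$ for localization at all the places above $\ell$. If $M$ is a representation of $\Gamma$, an element $s\in\bigoplus_{v\mid\ell}H^0(k_v,M)$ is the same as a $\Gamma$-equivariant function from the set of ℓ-adic places of $k_S$ to $M$.

**Proposition 5.2.1.** *Let $M$ be a $\mathbb Q_\ell$-representation of $\Gamma$, and let $s\in\bigoplus_{v\mid\ell}H^0(k_v,M)$. Suppose that, for every finite extension $F$ of $k$ in $k_S$,*
$$s\cup\mathrm{loc}\,H^1_S(F,\mathbb Q_\ell)\subset\mathrm{loc}\,H^1_S(F,M).\tag{3}$$
*Then some value of $s$ has a finite $\Gamma$-orbit.*

*Proof.* The values of $s$ form finitely many orbits. Suppose that these are all infinite.

*Step 1: a partition of the ℓ-adic places.* Choose a stable lattice $T\subset M$ containing the values of $s$. Choose $m\ge2$ such that each of the orbits has at least $12$ elements modulo $\ell^mT$. Let $k'\subset k_S$ be a finite Galois extension of $k$ that contains $F_0$ and trivializes $(T\oplus\mathbb Z_\ell(1))/\ell^m$.

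Then $s\bmod\ell^m$ is a $\mathrm{Gal}(k'/k)$-equivariant function on the ℓ-adic places of $k'$. Conjugate fibers have the same degree, so each fiber has degree at most $[k':\mathbb Q]/12$. We replace $k$ by $k'$, which preserves (3), and we put $N=[k:\mathbb Q]$.

Starting from these fibers, merge two blocks whenever both have degree at most $N/24$. At the end, at most one block has degree at most $N/24$. We get a partition $P_1,\dots,P_r$ of the ℓ-adic places of $k$ into unions of fibers of $s\bmod\ell^m$, with
$$r\le24,\qquad\deg P_j\le N/12.$$

*Step 2: the tower.* Let $G$ be the image of $\Gamma$ in $\mathrm{GL}(T\oplus\mathbb Z_\ell(1))$. Section 5.1 applies to it. Let $k_n$ be the fixed field of $G_n$, and let $\mathcal P$ be the profinite set of ℓ-adic places of $\bigcup_n k_n$. For $A\in\{\mathbb Z_\ell,\mathbb Z_\ell(1),T\}$, form the limits under corestriction
$$\mathcal G(A)=\varprojlim_nH^1_S(k_n,A),\qquad\mathcal H(A)=\varprojlim_n\bigoplus_{w\mid\ell}H^1(k_{n,w},A).$$
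As $k$ is totally imaginary, the global and local cohomology complexes of $\Lambda\otimes A$ are perfect over $\Lambda$ and commute with derived base change [FK, Proposition 1.6.5]. By Shapiro's lemma, their $H^1$ are $\mathcal G(A)$ and $\mathcal H(A)$. The $H^1$ of their base changes to $\Lambda_n$ are the groups at level $n$, tensored with $\mathbb Q$. So Lemma 5.1.1(ii) applies to these modules.

Write $\mathcal G=\mathcal G(\mathbb Z_\ell)$ and $\mathcal H=\mathcal H(\mathbb Z_\ell)$. All these modules are also limits over $(i,n)$ of cohomology groups with coefficients in $A/\ell^i$, and $G_n$ acts trivially on $A/\ell^i$ for $n\geq i$. Hence
$$\mathcal G(A)=A\otimes\mathcal G,\qquad\mathcal H(A)=A\otimes\mathcal H,$$
with the diagonal action, compatibly with localization.

The algebra $C(\mathcal P,\mathbb Z_\ell)$ of continuous functions acts on $\mathcal H$. Indeed, a continuous function $f$ modulo $\ell^i$ factors through the places of $k_n$ for large $n$, and multiplying the $w$-component by $f(w)$ commutes with corestriction.

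The function $s$ descends to a continuous function $\mathcal P\to T$. Write $s=\sum_if_i\tau_i$ in a basis $(\tau_i)$ of $T$. Cup product with $s$ is a $\Lambda$-linear map $\mathcal H\to T\otimes\mathcal H$. Reducing modulo powers of $\ell$, we see that it is given by
$$s\cup x=\sum_i\tau_i\otimes f_ix.\tag{4}$$

*Step 3: an algebra of multipliers.* Let $J$ be the image of $\mathcal G$ in $\mathcal H$. Define $\bar J\supset J$ by letting $\bar J/J$ be the torsion submodule of $\mathcal H/J$. Consider the maps
$$\mathrm{loc}:\mathcal G(T)\to\mathcal H(T)\qquad\text{and}\qquad(s\cup\mathrm{loc},\,\mathrm{loc}):\mathcal G\oplus\mathcal G(T)\to\mathcal H(T).$$
By (3), they have the same rational image at each finite level. By Lemma 5.1.1(ii), their images have the same rank. Thus the image of $s\cup J$ in $T\otimes(\mathcal H/J)$ is torsion. It follows that the image $\mathcal N$ of $s\cup\bar J$ in $T\otimes(\mathcal H/\bar J)$ is torsion.

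The contraction $T^*\otimes\mathcal N\to\mathcal H/\bar J$ is $\Lambda$-linear. Its source is torsion by Lemma 5.1.1(i), and its target is torsion-free. So it is zero. By (4), every $f_i$ belongs to the $\mathbb Z_\ell$-algebra
$$\mathcal A=\{f\in C(\mathcal P,\mathbb Z_\ell)\mid f\bar J\subset\bar J\}.$$

This algebra is closed under uniform limits, because $\bar J$ is closed in $\mathcal H$. If $f\in C(\mathcal P,\mathbb Z_\ell)$ and $\ell f\in\mathcal A$, then $f\in\mathcal A$, because $\mathcal H/\bar J$ has no ℓ-torsion. Hence $\mathcal A$ contains all the binomial coefficients $\binom{f_i}{h}$, $h\geq 0$. By Mahler's theorem, every continuous function $\varphi:\mathbb Z_\ell\to\mathbb Z_\ell$ is a uniformly convergent sum $\sum_h a_h\binom xh$ with $a_h\in\mathbb Z_\ell$. So $\mathcal A$ contains every $\varphi\circ f_i$.

In particular, $\mathcal A$ contains the characteristic functions of the fibers of $s\bmod\ell^m$. It therefore contains the characteristic function $e_j$ of the set of places above $P_j$.

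*Step 4: comparison of ranks.* The $e_j$ are $\Lambda$-linear orthogonal projectors of $\mathcal H$ with sum $1$. By Step 3,
$$J\subset\bigoplus_je_jJ\subset\bar J.$$
Twisting by $\mathbb Z_\ell(1)$ and using Lemma 5.1.1(i), we get
$$\sum_j\operatorname{rk}(e_jJ)(1)=\operatorname{rk}J(1)\le\operatorname{rk}\mathcal G(\mathbb Z_\ell(1)).\tag{5}$$

By Kummer theory, $H^1_S(k_n,\mathbb Q_\ell(1))=\mathcal O_{k_n,S}^\times\otimes\mathbb Q_\ell$. The cyclotomic character has infinite image on the decomposition group of each finite place, so $k_n$ has $o(g_n)$ places above $S$. The unit theorem and Lemma 5.1.1(ii) show that the right side of (5) is $N/2$.

On the other hand, apply Proposition 4.2.1 to the places of $k_n$ above $P_j$. With Lemma 5.1.1(ii), it gives $\operatorname{rk}(e_jJ)(1)\ge\frac34(\deg P_j-N/128)$. So the left side of (5) is at least
$$\frac34\Big(1-\frac{24}{128}\Big)N=\frac{39}{64}N.$$
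This is a contradiction. ∎

## 6. Cup products and the second cohomology group

We prove Theorem 3.2.5. Let $\mathrm{Sha}(V)\subset H^2_S(k,V)$ be the subspace of classes that are locally trivial on $S$. Let $\mathrm{Cup}(V)$ be the span of the classes $\mathrm{cor}_{F/k}(\alpha\cup\beta)$ of the statement. Both are functorial in $V$.

### 6.1. Locally trivial classes

*Proof of Theorem 3.2.5(i).* Put $V'=V^*(1)$, and suppose that $\mathrm{Sha}(V)\not\subset\mathrm{Cup}(V)$. By (PT2), there is $c\in H^1_c(V')$ that vanishes on $\mathrm{Cup}(V)$ but not on $\mathrm{Sha}(V)$. Then $c$ is not in the image of $\partial$. So its image in $H^1_S(k,V')$ is the class of a nonsplit extension
$$0\to V'\to M\xrightarrow{\ \pi\ }\mathbb Q_\ell\to0.$$
The image $c_M$ of $c$ in $H^1_c(M)$ maps to zero in $H^1_S(k,M)$. Thus $c_M=\partial s$ for some $s=(s_v)\in\bigoplus_{v\in S}H^0(k_v,M)$.

As $\partial\pi(s)=0$, the number $\kappa=\pi(s_v)$ does not depend on $v$. The map $H^1_c(V')\to H^1_c(M)$ is injective, because $H^0_c=0$. If $\kappa$ were zero, $s$ would take values in $V'$ and we would have $c=\partial s$. So $\kappa\neq0$. It follows that every $s_v$ has an infinite orbit: the average of a finite orbit would be an invariant vector above $\kappa$, and would split the extension.

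The linear form $c_M$ on $H^2_S(k,M^*(1))$ is the pullback of $c$ along $M^*(1)\to V$. So it vanishes on $\mathrm{Cup}(M^*(1))$. Corestriction preserves local invariants, so the projection formula gives
$$\sum_{w\mid S}\mathrm{inv}_w(s_w\cup\alpha_w\cup\beta_w)=0$$
for all $F$, all $\alpha\in H^1_S(F,\mathbb Q_\ell)$ and all $\beta\in H^1_S(F,M^*(1))$. By (PT1), the family $(s_w\cup\alpha_w)_w$ comes from $H^1_S(F,M)$. Keeping only the places above $\ell$, we get condition (3). This contradicts Proposition 5.2.1. ∎

### 6.2. Potentially unipotent representations

*Proof of Theorem 3.2.5(ii).* We first kill the local classes. Let $\chi$ be the cyclotomic character, and put $r=\dim V$. Let $\gamma\in\Gamma$ act on $A=\mathbb Q_\ell[z]/(z^{r+1})$ by $\exp(z\log_\ell\chi(\gamma))$. The dual of $A\to A/zA$ is an injection $\mathbb Q_\ell\to U_0$ with $U_0$ unipotent.

Let $v\in S$. By local duality, the map $H^2(k_v,V)\to H^2(k_v,V\otimes U_0)$ is the transpose of
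$$H^0(k_v,V'\otimes A)\to H^0(k_v,V').$$
Choose $\gamma$ in the decomposition group with $\lambda=\log_\ell\chi(\gamma)\ne0$. The power series $\det(e^{\lambda z}\gamma-1\mid V')$ vanishes to order at most $r$ at $z=0$. So a $\gamma$-invariant vector of $V'\otimes A$ is killed by $z^r$, and is therefore divisible by $z$. Both maps are thus zero.

Put $V_1=V\otimes U_0$. We have shown that $H^2_S(k,V)$ maps into $\mathrm{Sha}(V_1)$, which is contained in $\mathrm{Cup}(V_1)$ by (i).

Now let $x=\mathrm{cor}_{F/k}(\alpha\cup\beta)\in \mathrm{Cup}(V_1)$. The class $\alpha$ defines an extension $0\to\mathbb Q_\ell\to U_\alpha\to\mathbb Q_\ell\to0$ over $F$. Up to sign, $\alpha\cup\beta$ is the image of $\beta$ by a connecting map, so it dies in $H^2_S(F,V_1\otimes U_\alpha)$. Induce this extension to $\Gamma$, and push it out along the trace $\mathrm{Ind}\,\mathbb Q_\ell\to\mathbb Q_\ell$. We get
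$$0\to\mathbb Q_\ell\to U_x\to\mathrm{Ind}\,\mathbb Q_\ell\to0,$$
with $U_x$ potentially unipotent. Under Shapiro's lemma, corestriction is induced by the trace. So $x$ dies in $H^2_S(k,V_1\otimes U_x)$.

Finitely many such classes $x_1,\dots,x_h$ span $\mathrm{Cup}(V_1)$. We take $U=U_0\otimes U_{x_1}\otimes\dots\otimes U_{x_h}$. ∎

Statement (ii) also holds for an $E$-representation $V$, with $V\otimes_{\mathbb Q_\ell}U$ as target. To see this, choose a model of $V$ over a finite extension of $\mathbb Q_\ell$ and regard it as a $\mathbb Q_\ell$-representation.

## 7. Morphisms over a number field

In this section, $k$ is a number field.

### 7.1. Extensions of Galois representations

**Proposition 7.1.1.** *Let $\rho:D^b(\mathcal W)\to D_m(\operatorname{Spec}k)$ be a triangulated functor extending the inclusion of $\mathcal W$. Let $V\in\mathcal W$ be pure of weight $a$, and let $V'\in\mathcal W$ have weights $\le a$. Then*
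$$\rho:\mathrm{Ext}^n_{\mathcal W}(V,V')\longrightarrow\mathrm{Hom}_{D_m}(V,V'[n])=H^n_h(k,V^*\otimes V')$$
*is bijective for every $n$.*

*Proof.* Both sides are $\delta$-functors of $V'$ on the abelian category $\mathcal W_{\le a}$ of objects of weights $\le a$. The map $\rho$ is a morphism of $\delta$-functors, and it is bijective for $n\le0$. We check that, on either side, each class of degree $n>0$ is killed by an injection $V'\to V''$ in $\mathcal W_{\le a}$.

A class on the left is killed by an injection $V'\to V''$ in $\mathcal W$, by its Yoneda description. This injection factors through $W_aV''$. By (W1), $\mathrm{Ext}^n(V,W_aV'')=\mathrm{Ext}^n(V,V'')$, so the class already dies in $W_aV''$.

On the right, a class of degree $1$ defines an extension $0\to V'\to V''\to V\to0$ of representations, and it dies in $V''$. This representation has a weight filtration, given by $W_jV''=W_jV'$ for $j<a$ and $W_aV''=V''$.

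A class of degree $2$ comes from some $H^2_S(k,V^*\otimes V')$. By Theorem 3.2.5(ii), it dies in $V''=V'\otimes U$ with $U$ pure of weight $0$. The subspaces $W_jV'\otimes U$ form a weight filtration, so $V''\in\mathcal W_{\le a}$. There are no nonzero classes of higher degree.

We conclude by induction on $n$. A class on the right is the boundary of a class of degree $n-1$ with values in $V''/V'$, so it is in the image of $\rho$. Suppose that $x$ is a class on the left with $\rho x=0$, and write $x=\delta y$ in the same way. Then $\rho y$ lifts to $V''$. By the induction hypothesis $y$ lifts too, so $x=0$. ∎

### 7.2. The formula for morphisms

*Proof of Theorem 3.2.1.* Let $C\in D^b(\mathcal W)$, and consider the commutative square
$$\begin{array}{ccc}\mathrm{Hom}(\mathbf 1,w_{\le0}C[n])&\longrightarrow&\mathrm{Hom}(\mathbf 1,C[n])\\ \downarrow R&&\downarrow R\\ H^n_h(k,w_{\le0}C)&\longrightarrow&H^n_h(k,C).\end{array}$$
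The top arrow is bijective by (W1). The left arrow is bijective by Proposition 7.1.1 and the five lemma, using induction on the number of nonzero cohomology objects. Taking $C=C(K,L)$ and using (1) gives the isomorphism and the description of $R_X$.

The spectral sequence comes from the canonical filtration of $w_{\le0}C$. The long exact sequence comes from the triangle $w_{\le0}C\to C\to w_{>0}C$. ∎

*Proof of Corollary 3.2.2.* The hypothesis says that $w_{>0}C$ is concentrated in degrees $\ge n$. A representation of positive weights has no invariants, so $H^j_h(k,w_{>0}C)=0$ for $j\le n$. The first statement follows from the long exact sequence.

For (i), note that $C(K,L)$ is bounded and that twisting by $r$ lowers weights by $2r$. For (ii), use that $H^q(X_{\bar k},E(r))$ has weights $\le q-2r$ when $X$ is proper [De, 3.3.4]. ∎

### 7.3. Filtered complexes

*Proof of Theorem 3.2.4.* A bounded complex in $\mathcal W$ extends to a filtered complex of lisse sheaves on some $\operatorname{Spec}\mathcal O_{k,S}$. As the $W_a$ are exact, quasi-isomorphisms become filtered quasi-isomorphisms. This defines a triangulated functor $\Phi:D^b(\mathcal W)\to DW(k)$.

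The source is generated as a triangulated category by the pure representations, and the target by their images. So it suffices to prove that $\Phi$ is bijective on $\mathrm{Hom}(V,V'[n])$ when $V$ and $V'$ are pure, of weights $a$ and $b$.

Their images are concentrated in filtration degrees $-a$ and $-b$. If $a<b$, both Hom groups vanish, by (W1) and [Mo, Definition A.1.1]. If $a\ge b$, the functor $\omega$ that forgets the filtration is bijective on $\mathrm{Hom}(\Phi V,\Phi V'[n])$ [Mo, Proposition A.1.6(d)]. We conclude by applying Proposition 7.1.1 to $\rho=\omega\circ\Phi$. ∎

**Remark 7.3.1.** The corresponding functor to filtered complexes is not fully faithful for $X=\mathbb P^1_k$. By Theorem 3.2.1, $\mathrm{Hom}(\mathbf 1,\mathbf 1[3])$ is zero in $D_{mf}(X)$. In the filtered category it is $H^1_h(k,E(-1))$, which is nonzero by the Euler characteristic formula. This is why Theorem 3.2.1 truncates weights after taking the direct image to the point.

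## 8. Finitely generated base fields

We prove Theorem 3.2.3.

### 8.1. The kernel of the realization functor

*Proof of (i).* By Lemma 2.3.1, we may assume that $k=\mathbb Q$. Let $f:K\to L$ satisfy $R_Xf=0$, and let $\tilde f:\mathbf 1\to C=C(K,L)$ correspond to it by (1). Put $C'=\tau_{\ge-1}C$. Then
$$H^{-1}_h(k,w_{>0}C')=H^0_h(k,w_{>0}H^{-1}C)=0,$$
so $R$ is injective on $\mathrm{Hom}(\mathbf 1,C')$ by Theorem 3.2.1. Hence $\tilde f$ factors through $\tau_{\le-2}C$.

The same holds for $f':L\to L'$. The morphism corresponding to $f'\circ f$ is the composite
$$\mathbf 1\xrightarrow{\tilde f'\otimes\tilde f}C(L,L')\otimes C(K,L)\to C(K,L').$$
It therefore factors through a complex concentrated in degrees $\le-4$. By Theorem 3.2.1, every morphism from $\mathbf 1$ to such a complex is zero. ∎

*Proof of (ii).* Let $F$ be an imaginary quadratic field in which $\ell$ splits as $\mathfrak l\bar{\mathfrak l}$, and put $S=\{\mathfrak l,\bar{\mathfrak l}\}$. The group $H^2_S(F,\mathbb Q_\ell(j))$ vanishes for all but finitely many $j\in\mathbb Z$ [Sc]. This is a consequence of Iwasawa's theorem that the second cyclotomic Iwasawa cohomology module is torsion. By the Euler characteristic formula, we can choose $m\ge2$ such that $H^1_S(F,\mathbb Q_\ell(1-m))$ and $H^1_S(F,\mathbb Q_\ell(m))$ are lines. Let $\alpha$ and $\beta$ be generators.

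The local groups $H^1$ at $\mathfrak l$ and $\bar{\mathfrak l}$ are also lines. By (PT1), the dimensions of the two global images add up to $2$, so $\mathrm{loc}\,\alpha$ and $\mathrm{loc}\,\beta$ are nonzero. Complex conjugation preserves the two global lines and exchanges the two places. So $\alpha$ and $\beta$ are both nonzero at $\mathfrak l$. By local duality, $\alpha\cup\beta$ is nonzero at $\mathfrak l$, hence nonzero in $H^2_h(F,E(1))$.

Let $0\to E(1)\to V\to E(1-m)\to0$ be the extension defined by $\beta$. It has a weight filtration, with $W_0V=E(1)$. In the long exact sequence of Theorem 3.2.1, the class $\alpha\in H^1_h(F,w_{>0}V)$ maps to $\pm\alpha\cup\beta$. This is a nonzero morphism $\mathbf 1\to V[2]$ killed by $R$.

Let $V_1$ and $V_2$ be the representations induced from $V$ and $E(1-m)$ to $\mathbb Q$. By adjunction, we get:

- a nonzero morphism $x:\mathbf 1\to V_1[2]$ in $D_{mf}(\operatorname{Spec}\mathbb Q)$ with $Rx=0$;
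- a nonzero morphism $y:E\to V_2[1]$ in $D_m(\operatorname{Spec}\mathbb Q)$, coming from $\alpha$, with $V_2$ pure of positive weight.

Both stay nonzero after pullback along $e:\operatorname{Spec}F'\to\operatorname{Spec}\mathbb Q$ for any number field $F'$, because $V_i\to e_*e^*V_i$ is split injective. Now pull them back to $X_B$ and restrict to a closed point. We see that the pullback of $x$ is nonzero for every $B$. By (W1) at that point, the pullback of $y$ is not in the image of $R$ for any $B$. Lemma 2.3.1 finishes the proof. ∎

### 8.2. Vanishing and cohomological dimension

*Proof of (iii).* Lemma 2.3.1 does not change $a-b$, so we may assume that $k=\mathbb Q$. By (W2), $W_0H^qC(K,L)$ is zero for $q>a-b$, and is pure of weight $0$ for $q=a-b$. The spectral sequence of Theorem 3.2.1 gives the vanishing. It also gives
$$\mathrm{Hom}(K,L[a-b+2])=H^2_h\big(\mathbb Q,W_0H^{a-b}C(K,L)\big),$$
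which justifies Remark 3.2.6. ∎

**Lemma 8.2.1.** *On $\mathrm{Perv}_{mf}(\operatorname{Spec}k)$, the functor $\mathrm{Ext}^n(\mathbf 1,-)$ vanishes for $n>t+2$. Moreover, $\mathrm{Ext}^{t+2}(\mathbf 1,E(t+1))\ne0$.*

*Proof.* An object $V$ extends to a lisse sheaf $\mathcal V$ on $B$, for $B$ small enough. As $B$ is affine, Artin's theorem gives $H^q(B_{\overline{\mathbb Q}},\mathcal V)=0$ for $q>t$. Lemma 2.3.1 and Theorem 3.2.1 give the vanishing, and the formula
$$\mathrm{Ext}^{t+2}(\mathbf 1,V)=\varinjlim_BH^2_h\big(\mathbb Q,W_0H^t(B_{\overline{\mathbb Q}},\mathcal V)\big).$$

Let $x_1,\dots,x_t$ be a transcendence basis of $k$, and shrink $B$ so that the $x_i$ are invertible. The cup product of their Kummer classes gives a map $E(1)\to H^t(B_{\overline{\mathbb Q}},E(t+1))$. This map has an equivariant retraction that is compatible with shrinking $B$. To construct it, restrict to the generic points, take the trace to $\overline{\mathbb Q}(x_1,\dots,x_t)$, take successive residues along $x_1=0,\dots,x_t=0$, and divide by $\pm[k:\mathbb Q(x_1,\dots,x_t)]$.

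So $H^2_h(\mathbb Q,E(1))$ is a direct summand of $\mathrm{Ext}^{t+2}(\mathbf 1,E(t+1))$. By class field theory, it is the kernel of the sum map $\bigoplus_vE\to E$, where $v$ runs over the primes. It is therefore nonzero. ∎

*Proof of (iv).* Put $d=\dim X$, and let $K,L\in\mathrm{Perv}_{mf}(X)$. By duality, $H^qC(K,L)$ is dual to $H_c^{-q}(X_{\bar k},K\otimes D_XL)$. The ordinary cohomology sheaves of a perverse sheaf lie in degrees $\ge-d$, so $g(X)\le2d$.

If $X$ is proper, let $K=L$ be the intersection complex of a component of dimension $d$. Then
$$H_c^{-2d}(X_{\bar k},K\otimes D_XK)=H^0(X_{\bar k},\mathcal H^{-d}K\otimes\mathcal H^{-d}K)(d).$$
This is nonzero because of the section $1\otimes1$. So $g(X)=2d$ in this case.

Put $g=g(X)$. By (1) and Lemma 8.2.1, we have $\mathrm{Ext}^n(K,L)=0$ for $n>g+t+2$, and
$$\mathrm{Ext}^{g+t+2}(K,L)=\mathrm{Ext}^{t+2}(\mathbf 1,H^gC(K,L)).$$
Choose $K$ and $L$ such that $H=H^gC(K,L)$ is nonzero. The perverse sheaf $L'=L\boxtimes H^*(t+1)$ is in $\mathrm{Perv}_{mf}(X)$ [Mo, Proposition 4.2]. The representation $H^gC(K,L')=H\otimes H^*(t+1)$ has $E(t+1)$ as a direct summand. By Lemma 8.2.1, $\mathrm{Ext}^{g+t+2}(K,L')\ne0$. ∎
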